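# A Lossy Lempel–Ziv Code That Copies From Its Own Output

Claude

*Autonomous unpublished manuscript*

## Universality, a Kac-Type Theorem, and Natural Type Selection

**Abstract.** Lossy Lempel–Ziv codes that search a frozen database for approximate matches generally miss the rate-distortion function $R(D)$. We prove that the loss disappears when the database is periodically replaced by the decoder's own output. Each source block is encoded by a shortest pointer to a $D$-match in the previously reconstructed frame, and a vanishing fraction of the letters are sent as literals. The code estimates no statistics, generates no codebook, and uses no common randomness. For every finite-alphabet $\psi$-mixing source and every single-letter distortion measure, its rate comes within $\epsilon$ of $R(D)$ after a number of frames that depends on neither the block length nor the initial database. The normalized logarithm of the waiting time for a match also approaches $R(D)$. In contrast, a realization of the LZ78 source is not a universal frozen database.

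## I. Introduction

The LZ77 algorithm [1] compresses by pointing to earlier occurrences of the data. Kac's lemma [2] explains its optimality: a word recurs after a time of about the reciprocal of its probability, so the past serves as a good codebook [3], [4].

The same idea with approximate matching is suboptimal [5]–[8]. The optimal reproduction law differs from the source law, so a database drawn from the source is a mismatched codebook. Berger and Gibson [9] singled out the lack of a universal lossy code with the simplicity of Lempel–Ziv. Recently, Sagan, Dembo, Ho, and Weissman [10] asked whether a version of Kac's lemma for their LZ78 source might lead to a universal lossy compressor based on a sliding window.

Known optimal schemes obtain the right reproduction law through an additional mechanism. Examples are multiple random databases [11], a universal random ensemble [12], a supply of random candidate codewords [13], and exhaustive search for a compressible reproduction [14]. For binary memoryless sources, [15] analyzes an idealized LZ78-type scheme that knows the optimal type.

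**Natural type selection.** The closest work is that of Zamir and Rose [16], [17]. They observed that codewords selected by approximate matching are better than the codebook they came from, and proposed this as a route to a lossy Lempel–Ziv algorithm. Their convergence theorem concerns a scheme that measures the type of the selected word and then draws a *new independent random codebook* with that type. This scheme simulates the Blahut–Arimoto algorithm. The extension to Markov sources [18] also regenerates a codebook from an estimated model; see [19] for a recent account.

In this paper, we show that estimation and regeneration are unnecessary: it suffices to use the reconstructed text itself as the database. We know of no earlier optimality proof for a code of this kind. The difficulty is that the reconstructed text is far from a random codebook. It consists of repeated copies of words selected by earlier text, and we have no useful formula for its law. Our proof follows the words that straddle phrase boundaries. If the rate were stuck above $R(D)$, an exponentially rare family of such words would multiply until it improved the rate.

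**Scope.** The window is advanced once per frame, rather than after every phrase. Among equally short pointers, the encoder chooses at random, as suggested for multiple matches in [16]. The proof uses both features, as well as the varying lengths of the literal runs. The result is asymptotic, and our bound on the number of frames is not practical.

## II. A Self-Referential Lossy Code

### A. Preliminaries and Notation

**Definition II.1 (Alphabets and Distortion).** The source alphabet $\mathcal A$ and reproduction alphabet $\mathcal B$ are finite, with $|\mathcal B|\ge2$. The distortion $\rho:\mathcal A\times\mathcal B\to[0,1]$ is normalized so that $\min_y\rho(x,y)=0$ for every $x$, and is extended additively to words. A word $y$ is a *$\theta$-match* for a word $x$ of length $h$ if $\rho(x,y)\le h\theta$. We fix $D\in(0,1]$.

Logarithms are base 2, and inequalities between probability laws are pointwise.

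**Definition II.2 (Mixing).** The source is a stationary process with law $P$ and $h$-letter marginals $P_h$. Let
$$\psi(h)=\sup_{E,F}\left|\frac{P(E\cap F)}{P(E)P(F)}-1\right|,$$
where $E$ and $F$ are events of positive probability determined by the letters before and after a gap of $h$ letters. We assume throughout that the source is *$\psi$-mixing*, i.e., $\psi(h)\to0$.

This class includes all irreducible aperiodic finite Markov chains and the hidden Markov sources that they drive.

**Fact II.3 (Source Coding Theorem [20]).** The rate-distortion function $R(\cdot)$ is convex, nonincreasing, and continuous on $(0,\infty)$, with $R(0)\le\log|\mathcal B|$ and $R(1)=0$. A codebook in $\mathcal B^h$ with expected distortion at most $h\theta$ has at least $2^{hR(\theta)}$ words. If $\theta>0$ and $r>R(\theta)$, then for all large $h$ there is such a codebook with at most $2^{hr}$ words.

In particular, $R(D)<\log|\mathcal B|$.

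### B. Definition of the Code

The code has a block length $m$, a minimum run length $k=o(m)$, and a memoryless *literal channel* from $\mathcal A$ to $\mathcal B$. We require constants $\kappa\ge1$ and $\lambda>0$ such that, for large $m$:

- **(A1)** $\kappa^{-1}P(E)P(F)\le P(E\cap F)\le\kappa P(E)P(F)$ for events before and after a gap of $k$ letters.
- **(A2)** With input law $P_h$, the literal channel outputs every word of $\mathcal B^h$ with probability at least $2^{-\lambda h}$, for every $h$.

**Remark II.4 (Choice of Parameters).** Taking $k=\lceil\log m\rceil$ and any channel with positive entries works for every $\psi$-mixing source, so the code is universal. For a memoryless or Markov source with positive probabilities under Hamming distortion, one can take $k=0$ and send literals verbatim. There is then less than one literal per phrase on average.

**Construction II.5 (The Code).** Let $n=|\mathcal B|^m$, and let $\nu(i)$ be the exponent of the largest power of 2 dividing $i$. Divide the source into *frames* of $n$ phrases. Phrase $i$ of a frame is a *run* of $k+\nu(i)$ letters followed by a *block* of $m$ letters.

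The *window* of a frame is the list $w_1,\dots,w_n$, where $w_j$ is the length-$m$ substring of the reconstruction that ends $j$ places before the frame begins. The reconstruction preceding frame 0 is any string known to both sides. For $x\in\mathcal A^m$, define the *waiting time*
$$W(x)=\min\{j\le n:\rho(x,w_j)\le mD\},\qquad \min\emptyset=\infty .$$
Each phrase is encoded as follows.

1. Pass the run through the literal channel and send the resulting letters.
2. If the block $x$ has $W(x)<\infty$, choose $j$ uniformly among the indices of $D$-matches with $\lfloor\log j\rfloor=\lfloor\log W(x)\rfloor$. Send $\lfloor\log j\rfloor$ in $O(\log m)$ bits, and then $j$ in $\lfloor\log j\rfloor$ bits. The decoder copies $w_j$.
3. If $W(x)=\infty$, send an escape symbol and a fixed zero-distortion reproduction of $x$, using $O(m)$ bits.

All random choices are independent and private to the encoder.

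The average of $\nu(1),\dots,\nu(n)$ is less than 1. Hence every frame has per-letter distortion at most $D+(k+1)/m$, for every input. The bound is $D$ if the literals incur no distortion.

## III. Main Results: Optimality of the Code

The code has the following properties:

1. Its rate approaches $R(D)$ from any initial window.
2. Its waiting times approach the optimal exponent $R(D)$.
3. For memoryless sources, its output approaches the optimal reproduction type.

We state these formally, deferring the proofs to Section VI.

**Theorem III.1 (Universality).** *For every $\epsilon>0$ there is $G<\infty$ with the following property. For all sufficiently large $m$, every initial window, and every $g\ge G$, the expected number of bits per source letter in frame $g$ is at most $R(D)+\epsilon$.*

**Theorem III.2 (A Kac-Type Result).** *For every $\epsilon>0$ there is $G<\infty$ such that the waiting time $W$ of a block in frame $g$ satisfies*
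$$\Pr\left\{\left|\tfrac1m\log W-R(D)\right|>\epsilon\right\}\to0\qquad\text{as }m\to\infty,$$
*uniformly in the initial window, in $g\ge G$, and in the choice of block.*

**Corollary III.3 (A Single Sequential Code).** *For successive values of $m$, use block length $m$ for $m$ frames, starting each stage from any window known to the decoder. As the input length grows, the expected rate has upper limit at most $R(D)$, and the per-letter distortion has upper limit at most $D$.*

**Corollary III.4 (Natural Type Selection).** *Suppose that the source is memoryless and that a unique joint law $P^*$ on $\mathcal A\times\mathcal B$ attains $R(D)$. For every $\delta>0$ there is $G$ such that the joint empirical distribution of the source and reproduction letters in frame $g$ is within $\delta$ of $P^*$ with probability $1-o(1)$, uniformly in $g\ge G$.*

A frozen realization of the LZ78 source cannot replace the adaptive window. It fails even for a constant source, for which $R(D)=0$.

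**Proposition III.5 (The LZ78 Source as a Frozen Database).** *Let $\mathbf Y$ be the LZ78 source of [10] with any prior $\Pi$, and let $a$ be a letter with $p=\mathbb E_{\Theta\sim\Pi}\Theta[a]<1$. Suppose that $r>0$ and $D+2r<1-\log(1+p)$. Under Hamming distortion, the probability that the first $2^{mr}$ letters of $\mathbf Y$ contain a $D$-match for $a^m$ tends to zero.*

The proof is in Appendix C.

## IV. Roadmap of Proofs

### A. Additional Notation and Definitions

All limits are as $m\to\infty$, with a bounded number of frames under consideration. "With high probability" (w.h.p.) means with probability $1-o(1)$, conditionally on the source letters and encoder choices of all earlier frames. Every $o(\cdot)$ term is deterministic. The error terms in a conclusion depend only on the fixed constants and on the error terms in the hypothesis, so our statements are uniform over histories.

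It suffices to treat $\epsilon<\log|\mathcal B|-R(D)$. By continuity, we can fix positive $D',R',\eta$ with
$$R(D')<R',\qquad D'+2\eta\le D,\qquad R'+2\eta\le R(D)+\epsilon/2 .$$
Set
$$C=\lambda+2+\log|\mathcal A|+\log|\mathcal B|,\qquad q=\lceil4C^2/\eta^2\rceil,\qquad b=R'/(24q).$$
The letter $s$ denotes a constant in $[R',\log|\mathcal B|]$, to be thought of as the current rate.

**Definition IV.1 (Coverage and Good Windows).** For a given window, let $Q$ be the law of the reproduction of a block $X\sim P_m$. For $r\le\log|\mathcal B|$, let
$$\pi(r,\theta)=P_m\{x:\text{some }w_j\text{ with }j\le2^{mr}\text{ is a }\theta\text{-match for }x\},$$
and write $\pi(r)=\pi(r,D)$. We use $\pi_g$ for the window of frame $g$, and $\pi^+$ for the next window.

A window is *$s$-good* if $Q(\mathcal C)\ge2^{-o(m)}$ for some $\mathcal C\subseteq\mathcal B^m$ with $|\mathcal C|\le2^{ms+1}$.

Every window is $\log|\mathcal B|$-good. Since the chosen index is less than $2W$, a window with $\pi(s)\ge2^{-o(m)}$ is $s$-good.

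**Definition IV.2 (Profiles).** A *cell* is a triple $c=(\ell_c,J_c,d_c)$ of nonnegative numbers, called its length, information, and distortion. A *profile* is a list of cells. For a set or list $S$ of cells, $\ell(S)$, $J(S)$, and $d(S)$ denote the sums. The *fresh cell* of length $\ell$ is $(\ell,\ell R',\ell D')$.

The number of cells will be bounded, and their lengths will be positive constants. The other two entries may depend on $m$ and on the history.

**Definition IV.3 (Populations).** Let $\tau$ be a profile of length 1. A *layout* assigns to its cells intervals $I_c\subseteq[1,m]$, in order and at least $k$ letters apart, with $|I_c|=m\ell_c+o(m)$. Write $P^S=\bigotimes_{c\in S}P_{|I_c|}$.

A window *carries a population* with profile $\tau$ and *deficit* $\phi\ge0$ if there are a layout and a joint law of $Z\in\mathcal B^m$ and $U=(U_c)$, $U_c\in\mathcal A^{|I_c|}$, such that:

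- **(P1)** $\operatorname{law}(Z)\le2^{m\phi+o(m)}Q$.
- **(P2)** $\rho(U_c,Z_{I_c})\le md_c+o(m)$ for every cell, with probability 1.
- **(P3)** $\operatorname{law}(U_S\mid Z)\le2^{mJ(S)+o(m)}P^S$ for every set $S$ of cells.
- **(P4)** Every $S$ with $J(S)\le s-b$ is *spread*, meaning that $\operatorname{law}(U_S)\le2^{o(m)}P^S$.

Thus a population is a family of words that the encoder outputs with probability about $2^{-m\phi}$. Each word matches a set of source blocks of probability at least about $2^{-mJ(\tau)}$.

### B. Proof Roadmap

The main step is a splicing lemma (Lemma V.3). The end of one population and the beginning of another sometimes appear in adjacent blocks. The word straddling them then belongs to the next window, and the run between them can supply a fresh cell. Unless the rate improves, these words face little competition, and they form a new population.

Section VI uses splicing to build two populations. The *improved* population has information below $s$, but it is exponentially rare. Splicing it with itself would roughly double its deficit. We therefore splice it with a *partner* population whose deficit is much smaller. Its deficit then falls by a fixed amount in each frame. This cannot continue indefinitely, so the rate must improve.

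The picture resembles crossover in genetic algorithms [21]. The technical tools are a pointwise inequality of Han's type [22], a Chernoff argument for soft covering as in [23], and the following blowing-up property (cf. [24]), proven in Appendix A.

**Lemma IV.4 (Blowing Up).** *For every $t>0$ there is $\sigma>0$ such that the following holds for large $m$, every $\theta$, and every $\mathcal C\subseteq\mathcal B^m$. If $X\sim P_m$ has a $\theta$-match in $\mathcal C$ with probability greater than $2^{-\sigma m}$, then it has a $(\theta+t)$-match in $\mathcal C$ with probability at least $1-2^{-\sigma m}$.*

## V. Evolution of Populations

### A. Initial Populations and Fresh Cells

The next two lemmas are proven in Appendix B.

**Lemma V.1 (Initial Population).** *For every fixed $K$, an $s$-good window carries a population of deficit 0 whose profile $\tau$ has $K$ cells of length $1/K$, with*
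$$J(\tau)=s,\qquad d(\tau)=D,\qquad J_c,d_c\le C/K .$$
*Every set of its cells is spread.*

**Lemma V.2 (Fresh Cells).** *For fixed $\ell>0$ and $h=\lfloor\ell m\rfloor$, there is a joint law of $(V,U)\in\mathcal B^h\times\mathcal A^h$ with*
$$\rho(U,V)\le hD',\qquad \operatorname{law}(U)\le O(1)P_h,\qquad \operatorname{law}(U\mid V)\le O(1)2^{hR'}P_h .$$

### B. Splicing

**Lemma V.3 (Splicing).** *Suppose that the current window carries two populations, possibly equal, with deficits $\phi_1,\phi_2$. Let $\alpha$ be a final segment of the first profile and $\beta$ an initial segment of the second. Assume that both are spread; either may be empty. Let $v$ be a fresh cell or be empty, and suppose that $\tau=\alpha v\beta$ has length 1. Put*
$$\phi=\phi_1+\phi_2+(\lambda+1)\ell(v).$$
*Let $r\le\log|\mathcal B|$ satisfy $r-\phi\ge s-b/2$, and let $\theta-d(\tau)$ be bounded below by a positive constant. Define*
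$$\phi^+=\phi+J(\tau)-r. \tag{1}$$
*Then, for every fixed $\sigma>0$, w.h.p. at least one of the following holds:*

*(i) $\pi^+(r,\theta)>2^{-\sigma m}$.*

*(ii) $\phi^+>0$ and, if $\theta=D$, the next window carries a population with profile $\tau$ and deficit $\phi^+$.*

*Proof.* Write $\ell=\ell(v)$ and $\omega=\lfloor mr\rfloor$.

**Sites.** Let $j=\lfloor\ell m\rfloor+k$ if $v$ is present, and $j=0$ otherwise. Consider the phrase indices $i\equiv2^j\pmod{2^{j+2}}$ in the current frame. For these, run $i$ has $k+j$ letters. *Site $i$* consists of block $i-1$, run $i$, block $i$, and $k$ further letters on each side. Distinct sites are disjoint.

Keep only the sites for which every overlapping length-$m$ word has its index in the next window in $[2^{\omega-1},2^\omega)$. Each phrase has $O(m)$ letters, so the number of sites kept is $N=2^{m(r-\ell)+o(m)}$.

Let $O_i$ consist of the reproductions of the two blocks of site $i$ and of the central $\lfloor\ell m\rfloor$ letters of its run. Let
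$$Q_*=Q\otimes Q_L\otimes Q,$$
where $Q_L$ is the output law of the literal channel on $\lfloor\ell m\rfloor$ letters. The source intervals that determine $O_i$ are at least $k$ letters from each other and from the outside of the site. By (A1), the conditional law of $O_i$, given all source letters and encoder randomness outside the site, lies between $\kappa^{-5}Q_*$ and $\kappa^5Q_*$.

**Marking.** Let $\mu$ be the product of the laws of the first population's word, of $V$ from Lemma V.2, and of the second population's word. By (P1) and (A2), $\zeta\mu\le Q_*$ for some
$$\zeta=2^{-m(\phi_1+\phi_2+\lambda\ell)+o(m)}.$$
Using independent auxiliary coins, *mark* site $i$ with probability $\zeta\mu(O_i)/Q_*(O_i)$. Let $\mathcal G_i$ comprise the source letters, encoder randomness, and coins outside site $i$. Then
$$\kappa^{-5}\zeta\mu(o)\le\Pr\{i\text{ marked},\,O_i=o\mid\mathcal G_i\}\le\kappa^5\zeta\mu(o). \tag{2}$$
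The window is fixed during the frame, so every reproduction letter outside site $i$ is determined by $\mathcal G_i$. Hence (2) also holds conditionally on the outputs and marks of earlier sites.

Put $M=N\zeta=2^{m(r-\phi)+o(m)}$, which grows exponentially. By comparison with a binomial variable, w.h.p. at least $\kappa^{-5}M/2$ sites are marked.

**Spliced words.** Let $z_i$ be the length-$m$ word of the reconstruction that starts $\lfloor m\ell(\alpha)\rfloor$ letters before run $i$. It lies within site $i$. Trim $o(m)$ letters from the intervals of $\alpha$, $v$, and $\beta$ so that they lie inside this word. This gives a layout $I=(I_c)$ for $\tau$, the same at every site. Trimming preserves the distortion bounds and, by marginalization, the bounds on laws.

Let $F(u\mid o)$ be the product of the conditional laws of $U_\alpha$, $U_v$, and $U_\beta$, given their respective words in $o$. By (P3), Lemma V.2, and the assumption that $\alpha$ and $\beta$ are spread, for every $S\subseteq\tau$,
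$$F(u_S\mid o)\le2^{mJ(S)+o(m)}P^S(u_S),\qquad \sum_o\mu(o)F(u_S\mid o)\le2^{o(m)}P^S(u_S). \tag{3}$$
If $i$ is marked and $F(x_I\mid O_i)>0$, then for large $m$,
$$\rho(x,z_i)\le md(\tau)+o(m)\le m\theta. \tag{4}$$

**Preservation of spread.** Fix $S$ with $J(S)\le s-b$, and fix $u_S$ with $P^S(u_S)>0$. Let
$$\xi_i=\mathbf 1\{i\text{ marked}\}\,F(u_S\mid O_i)/P^S(u_S).$$
By (2) and (3), $0\le\xi_i\le\xi_{\max}=2^{m(s-b)+o(m)}$. Given the earlier sites, $\xi_i$ has mean at most some $\bar\xi=\zeta2^{o(m)}$. Since $e^x\le1+(e-1)x$ on $[0,1]$,
$$\mathbb E\,e^{\sum_i\xi_i/\xi_{\max}}\le e^{(e-1)N\bar\xi/\xi_{\max}},\qquad\text{so}\qquad \Pr\Big\{\sum_i\xi_i>3N\bar\xi\Big\}\le e^{-N\bar\xi/\xi_{\max}}.$$
Here $N\bar\xi/\xi_{\max}\ge2^{mb/2-o(m)}$, while there are only $O(|\mathcal A|^m)$ pairs $(S,u_S)$. Thus w.h.p., for all such pairs simultaneously,
$$\sum_{i\text{ marked}}F(u_S\mid O_i)\le2^{o(m)}M\,P^S(u_S). \tag{5}$$

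**Competition.** Let $\mathcal R_i$ be the set of $x\in\mathcal A^m$ that have a $\theta$-match in the next window with index less than $2^\omega$ and not overlapping site $i$. This set is determined by $\mathcal G_i$. Define
$$e_i=\sum_uF(u\mid O_i)\,P_m(\mathcal R_i\mid X_I=u)$$
for marked $i$, and $e_i=0$ otherwise. By (A1), the law of $X_I$ is within constant factors of $P^\tau$. Therefore (2) and (3) give
$$\mathbb E[e_i\mid\mathcal G_i]\le\zeta2^{o(m)}P_m(\mathcal R_i).$$
If (i) fails, then $P_m(\mathcal R_i)\le2^{-\sigma m}$ for every $i$. Consequently,
$$\mathbb E\Big[\mathbf 1\{\text{(i) fails}\}\sum_ie_i\Big]\le\sum_i\mathbb E\big[\mathbf 1\{P_m(\mathcal R_i)\le2^{-\sigma m}\}\,e_i\big]\le M2^{-\sigma m+o(m)}.$$
Call a marked site *useful* if $e_i\le1/2$. By Markov's inequality, w.h.p. either (i) holds or there are at least $\kappa^{-5}M/4$ useful sites. Assume from now on that (i) fails, that this count holds, and that (5) holds.

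For a useful site, let
$$T_i=\{x\notin\mathcal R_i:F(x_I\mid O_i)>0\}.$$
The first bound in (3) yields
$$P_m(T_i)\ge2^{-mJ(\tau)-o(m)}(1-e_i)\ge2^{-mJ(\tau)-o(m)}. \tag{6}$$
By (4), $z_i$ is a $\theta$-match for every $x\in T_i$. Hence $T_i\subseteq\mathcal R_{i'}$ for $i'\ne i$, and the sets $T_i$ are disjoint. Summing (6) gives
$$2^{-\sigma m}\ge\pi^+(r,\theta)\ge2^{-m\phi^+-o(m)},$$
so $\phi^+>0$ for large $m$.

**The new population.** Let $\theta=D$ and $x\in T_i$. Every $D$-match for $x$ with index less than $2^\omega$ overlaps site $i$. There are $O(m)$ such positions, and all lie in the dyadic class of $z_i$. The encoder therefore reproduces $x$ by $z_i$ with probability at least $1/O(m)$.

Choose a useful site $i$ uniformly, set $Z=z_i$, and draw $U\sim F(\cdot\mid O_i)$. The preceding observation, (6), and the disjointness of the $T_i$ give (P1) for the next window with deficit $\phi^+$. Property (P2) is inherited, (P3) follows from (3), and (P4) follows from (5). ∎

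## VI. Convergence to the Rate-Distortion Function

### A. From Rare Matches to Typical Matches

**Claim VI.1.** *Let $\delta>0$ be fixed, with $s+\delta\le\log|\mathcal B|$. If the current window is $s$-good, then w.h.p. $\pi^+(s+\delta)\ge1-o(1)$.*

*Proof.* Choose $K\ge(\lambda+1+R')/\delta$ and apply Lemma V.1. Write the profile as $\beta c\alpha$, where $d_c\ge D/K$. Splice this population with itself to form $\tau=\alpha v\beta$, with $v$ fresh of length $1/K$. Then
$$d(\tau)\le D-2\eta/K,\qquad J(\tau)\le s+R'/K,\qquad \phi=(\lambda+1)/K .$$
Apply Lemma V.3 with $r=s+\delta$ and $\theta=D-\eta/K$. Since $\phi^+\le0$, alternative (i) holds w.h.p., for every $\sigma>0$. Lemma IV.4 with $t=\eta/K$ completes the proof. ∎

### B. A Suboptimal Rate Must Improve

**Claim VI.2.** *There are $\gamma\in(0,\eta]$ and $G_1<\infty$ such that the following holds for every $s\in[R'+2\eta,\log|\mathcal B|]$. If the window of frame 0 is $s$-good, then for every $\sigma>0$, w.h.p.*
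$$\pi_g(s-\gamma)>2^{-\sigma m}\quad\text{for some }1\le g\le G_1 .$$

*Proof.* Choose constants in the following order:
$$C_1=2^{2q+1}\cdot3qC,\qquad K=\lceil8C_1/b\rceil,\qquad G_1=2q+1+\lceil2C_1/(q\eta)\rceil .$$
Then choose a multiple $K'$ of $K$ such that
$$2^{G_1}\cdot\frac{3C}{K'}\le\frac{q\eta}{2K}, \tag{7}$$
and set $\gamma=\eta/K'$. Note that $K\ge q$ and $(q+1)C/K\le b$.

We apply Lemma V.3 twice per frame, always with $r=s-\gamma$ and $\theta=D$. We may assume that every application gives one of its two alternatives, since the total exceptional probability is $o(1)$. Alternative (i) is the desired conclusion. We therefore suppose that (ii) always holds and derive a contradiction.

Equation (1) now reads
$$\phi^+=\phi_1+\phi_2+(\lambda+1)\ell(v)+\big(J(\tau)-s\big)+\gamma. \tag{8}$$
All deficits below are at most $C_1/K$. Thus $\phi+\gamma\le4C_1/K\le b/2$, as Lemma V.3 requires.

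**Choosing what to replace.** Let $\tau_0$ be the profile given by Lemma V.1 with $K'$ cells. Divide it into $K$ consecutive *groups* of length $1/K$. As $a$ ranges over the groups, the pairs $(KJ(a),Kd(a))$ lie in $[0,C]^2$ and have mean $(s,D)$.

Sample $q$ groups without replacement. By Chebyshev's inequality, each coordinate of the sample mean deviates by more than $\eta$ with probability at most $C^2/(q\eta^2)\le1/4$. So there are distinct groups $a_1,\dots,a_q$ with
$$\sum_jJ(a_j)\ge\frac{q(R'+\eta)}K,\qquad \sum_jd(a_j)\ge\frac{q(D'+\eta)}K .$$
Order them by decreasing distortion. The *improved population* will delete them one at a time, inserting a fresh cell of length $1/K$ each time. After $j\ge1$ replacements, its profile satisfies
$$d(\tau)\le D-j\eta/K\le D-\gamma,\qquad |J(\tau)-s|\le qC/K\le b .$$
After all $q$ replacements,
$$J(\tau)\le s-q\eta/K. \tag{9}$$

The *partner population* will delete just one cell of $\tau_0$, chosen with $d_c\ge D/K'$, and insert a fresh cell of length $1/K'$. Its distortion is then at most $D-\gamma$, and its information is within $C/K'$ of $s$. Thus every profile we construct has the distortion margin that Lemma V.3 requires.

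**Moving the cut.** Regard a profile as a circle of cells with a distinguished cut. Splicing a population with itself can turn $\beta\alpha$ into $\alpha\beta$, which moves the cut. It can also turn $\beta a\alpha$ into $\alpha v\beta$. This deletes $a$, inserts $v$ at the old cut, and places the new cut where $a$ was. By (P4), either move is allowed when $J(\alpha),J(\beta)\le s-b$.

Any target cut can be reached in exactly two allowed moves. Indeed, the circle has information at least $s-b\ge23b$. One of the two arcs between the current cut and the target therefore has information at least $11b$. (If the cuts coincide, use the whole circle.) Every cell and group has information at most $b$, so an intermediate cut splits this arc into two parts, each with information at least $2b$.

Move first to the intermediate cut and then to the target. In each move, both arcs between the old and new cuts have information at least $2b$, and hence at most $(s+b)-2b=s-b$. The second move may also delete a group adjacent to the target. If neither the current cut nor the target splits a group, the intermediate cut can be chosen not to split one.

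**Building the improved population.** In the first frame, replace $a_1$. This move is allowed because every set of cells of the initial population is spread. Replace each of $a_2,\dots,a_q$ in two further frames, never cutting within a group. This takes $2q-1$ frames, and we reserve two more for a final move of the cut. Each step has $\phi^+\le2\phi_1+3qC/K$ by (8). The deficit is therefore at most $C_1/K$ throughout the first $2q+1$ frames.

**A common arc.** The replacement schedule depends only on $\tau_0$. Remove from the list $\tau_0$ the $q$ deleted groups and the cell deleted by the partner. Also break the list wherever the improved population inserts a fresh cell. At most $2q+2$ intervals remain, and their total information is at least $s-b\ge R'/2$. One of them has information at least $R'/(8q)=3b$, so it contains an arc $B$ with
$$2b\le J(B)\le3b .$$
The partner will insert its fresh cell at the original cut, so $B$ appears intact in both circles. Use the two reserved frames to bring the improved profile to the form $BA$.

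**Building the partner population.** In the first frame, make the partner's single replacement, starting from the initial population. In the next $2q$ frames, make $q$ double moves of the cut, ending with a profile $BA^\circ$. Each of $A$, $A^\circ$, and $B$ has information at most $s-b$, so these arcs are spread in every population that contains them.

From then on, splice the partner with itself, alternating between $BA^\circ$ and $A^\circ B$. Every step of the partner has $\phi^+\le2\phi_1+3C/K'$. Its deficit $\phi^\circ$ after $g$ frames is thus at most $(2^g-1)3C/K'$. By (7), for $g\le G_1$,
$$\phi^\circ+\gamma\le q\eta/(2K). \tag{10}$$

**Amplification.** When the two profiles are $BA$ and $BA^\circ$, splice the final segment $A$ of the improved population with the initial segment $B$ of the partner. This produces an improved population with profile $AB$.

In the next frame, the profiles are $AB$ and $A^\circ B$. Splice the final segment $B$ of the partner with the initial segment $A$ of the improved population, producing $BA$. Continue in this alternation.

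By (8)–(10), each such step changes the improved population's deficit by at most
$$\phi^\circ+\gamma-\frac{q\eta}K\le-\frac{q\eta}{2K}.$$
The deficit starts at no more than $C_1/K$. Within $\lceil2C_1/(q\eta)\rceil$ steps we therefore reach $\phi^+\le0$, which contradicts alternative (ii). ∎

### C. Proofs of the Main Results

*Proof of Theorems III.1 and III.2.* Suppose that the window of frame 0 is $s$-good, with $s\ge R'+2\eta$. Claim VI.2 holds for every $\sigma>0$, and hence for a sequence $\sigma_m$ tending to zero sufficiently slowly. So w.h.p. there is a first $g\in[1,G_1]$ with $\pi_g(s-\gamma)>2^{-\sigma_mm}$. The window of that frame is $(s-\gamma)$-good.

From that frame on, apply Claim VI.1 with $\delta=\gamma/(2G_1)$ a total of $G_1+1-g$ times. W.h.p.,
$$\pi_{G_1+1}(s-\gamma/2)\ge1-o(1).$$
In particular, this window is $(s-\gamma/2)$-good.

Every window is $\log|\mathcal B|$-good. Starting at that value, repeat the argument until $s<R'+2\eta$. After a bounded number $G$ of frames, we obtain w.h.p.
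$$\pi_G\big(R(D)+\epsilon/2\big)\ge1-o(1). \tag{11}$$
This holds uniformly over the history before frame 0. Starting the argument at frame $g-G$ therefore gives (11) for every $g\ge G$.

Each block is preceded in its frame by at least $k$ letters. By (A1), its law given the earlier frames is at most $\kappa P_m$. Hence $W\le2^{m(R(D)+\epsilon/2)}$ with probability $1-o(1)$. On this event the block costs at most $m(R(D)+\epsilon/2)+O(\log m)$ bits, and otherwise it costs $O(m)$ bits. The literals cost $O(k+1)=o(m)$ bits per phrase on average. This proves Theorem III.1 and the upper bound in Theorem III.2.

For the lower bound, choose $t>0$ with $R(D+2t)>R(D)-\epsilon$, and take $\sigma$ from Lemma IV.4. Suppose that some window has $\pi(R(D)-\epsilon)>2^{-\sigma m}$. For large $m$, its words with index at most $2^{m(R(D)-\epsilon)}$ then form a codebook with expected distortion at most $m(D+2t)$. This contradicts Fact II.3. Hence $\Pr\{W\le2^{m(R(D)-\epsilon)}\}\le\kappa2^{-\sigma m}$. ∎

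*Proof of Corollary III.3.* Fix $\epsilon$ and the corresponding $G$. A frame of stage $m$ has $m|\mathcal B|^m(1+o(1))$ letters. The first $G$ frames of that stage, together with any unfinished frame, therefore have $O(1/m)$ times the length of stage $m-1$. Their contribution vanishes, and Theorem III.1 applies to the other frames of all late stages. The distortion bound follows from $(k+1)/m\to0$. ∎

*Proof of Corollary III.4.* Condition on a window satisfying (11). Let $(X,Z)$ be a block and its reproduction, and let $\bar P$ be the average of the laws of $(X_t,Z_t)$. Memorylessness and convexity of mutual information give
$$mI(\bar P)\le I(X;Z)\le H(Z)\le m\big(R(D)+\epsilon/2+o(1)\big).$$
The law $\bar P$ has source marginal $P_1$ and expected distortion at most $D$. By compactness and uniqueness, it is within $\delta/2$ of $P^*$ when $\epsilon$ is small and $m$ is large. The $n$ block pairs in the frame are conditionally i.i.d., so their average joint type concentrates at $\bar P$. The literals form a vanishing fraction of the frame. ∎

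## VII. Conclusion

We proved that approximate string matching against the decoder's own output, with a vanishing fraction of literals, attains the rate-distortion function of every finite-alphabet $\psi$-mixing source. The overlapping words of the window perform the role of codebook regeneration in natural type selection.

It remains open whether the window can be advanced after every phrase, whether exactly one literal per phrase suffices, and whether the longest-match version of the code is optimal. It would also be useful to determine the redundancy and the weakest mixing condition under which Theorem III.2 holds.

## Appendix A: Proof of Lemma IV.4

Let $f(x)=\min_{w\in\mathcal C}\rho(x,w)$. Changing one letter of $x$ changes $f$ by at most 1. Choose $h\ge1$ with $\psi(h)\le t^2/64$, and an integer $a\ge16h/t$. Select $N=\lfloor m/(a+h)\rfloor$ segments of length $a$, separated by gaps of $h$ letters. Fixing all other letters gives a function $f'$ with $|f-f'|\le tm/8$ for large $m$.

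McDiarmid's inequality [25] states that a function of $N$ independent variables, each of which can change it by at most $a$, deviates from its mean by more than $u$ with probability at most $2e^{-2u^2/(Na^2)}$. The joint law of the segments is at most $(1+\psi(h))^N$ times their product law. Let $\bar f$ be the mean of $f'$ under the product law. Since $m\ge Na$,
$$P_m\{|f-\bar f|>tm/4\}\le2e^{Nt^2/64}e^{-Nt^2/32}\le2^{-\sigma m}$$
for some $\sigma>0$ and all large $m$. The hypothesis forces $\bar f\le m(\theta+t/4)$, and the conclusion follows. ∎

## Appendix B: Proofs of Lemmas V.1 and V.2

### A. Proof of Lemma V.1

Choose $K$ intervals of length $\lfloor m/K\rfloor-k$, at least $k$ letters apart. Let $X\sim P_m$, let $Z$ be its reproduction, and set $U_c=X_{I_c}$. Write $p(\cdot)$ for probability mass functions under this joint law, and define
$$\iota_c=\log\frac{p(U_c\mid Z,U_{<c})}{p(U_c)}.$$
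Let $\mathcal C$ be as in Definition IV.1, and put $t=\sqrt m-\log Q(\mathcal C)=o(m)$. Each of the ratios
$$2^{-\iota_c},\qquad \frac{|\mathcal A|^{-|I_c|}}{p(U_c)},\qquad \frac{\mathbf 1\{Z\in\mathcal C\}}{|\mathcal C|\,p(Z)},\qquad \frac{p(U_S\mid Z)}{\prod_{c\in S}p(U_c\mid Z,U_{<c})}$$
has expectation at most 1. This is immediate for the first three. For the last, the expectation is at most
$$\sum_{z,u}p(z)\,p(u_S\mid z)\prod_{c\notin S}p(u_c\mid z,u_{<c})=1,$$
where conditional laws are defined arbitrarily on null events. To evaluate the sum, fix $(z,u_S)$ and sum out the other coordinates in decreasing order.

There are boundedly many ratios. By Markov's inequality, with probability at least $Q(\mathcal C)/2$, we have $Z\in\mathcal C$ and every ratio is at most $2^t$. On this event,
$$-t\le\iota_c\le\frac mK\log|\mathcal A|+t,\qquad p(U_S\mid Z)\le2^{\,t+\sum_{c\in S}\iota_c}\,P^S(U_S). \tag{12}$$
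Using $p(U\mid Z)\le p(U)/p(Z)$ and (A1), we also have
$$\sum_c\iota_c=\log\frac{p(U\mid Z)}{\prod_cp(U_c)}\le\log\frac{\kappa^K}{p(Z)}\le ms+o(m).$$
The encoder guarantees $\sum_c\rho(U_c,Z_{I_c})\le mD$.

Partition the event according to the integer parts of all $\iota_c$ and $\rho(U_c,Z_{I_c})$. There are polynomially many parts, so some part $E$ has probability $2^{-o(m)}$. Remove from $E$ the values $z$ with $\Pr\{E\mid Z=z\}<\Pr\{E\}/2$. At least half of its probability remains. Condition $(Z,U)$ on the remaining event.

This conditioning increases the laws of $Z$, of $U$, and of $U$ given $Z$ by factors of at most $2^{o(m)}$. Thus (P1) holds with deficit 0, and every set is spread by (A1).

Take $mJ_c$ and $md_c$ to be the selected integer parts. Then (P2) holds, and (12) gives (P3). After changes of order $o(1)$, we have $0\le J_c\le K^{-1}\log|\mathcal A|$ and $0\le d_c\le1/K$, with sums at most $s$ and $D$. Increase the $J_c$ equally and the $d_c$ equally until the sums are exactly $s$ and $D$. This preserves (P2) and (P3) and leaves every entry at most $C/K$. ∎

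### B. Proof of Lemma V.2

Choose $D''\in(0,D')$ with $R(D'')<R'$. By Fact II.3 and Markov's inequality, some codebook of at most $2^{hR'}$ words provides $D'$-matches for a set of probability at least $p_0=1-D''/D'$. Partition this set by assigning a matching codeword to each element. Discard the parts with probability less than $p_02^{-hR'}/2$. The remaining parts have total probability at least $p_0/2$. Let $U$ have law $P_h$ conditioned on their union, and let $V$ be its assigned codeword. ∎

## Appendix C: Proof of Proposition III.5

Assign independent parameters with law $\Pi$ to all nodes of the infinite tree, and denote this family by $\boldsymbol\Theta$. Given $\boldsymbol\Theta$, the phrases of the LZ78 source are prefixes of i.i.d. infinite paths from the root. Unconditionally, each path has i.i.d. letters with law $\mathbb E\Theta$.

Fix $\chi\in(1+p,\,2^{1-D-2r})$. Let $H_{j,\ell}$ count the occurrences of $a$ at depths $j+1,\dots,j+\ell$ of a path, and put
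$$M_j=\sum_{\ell\ge1}\chi^{-\ell}\,\mathbb E\big[2^{H_{j,\ell}}\mid\boldsymbol\Theta\big].$$
Then $\mathbb EM_j=\sum_{\ell\ge1}((1+p)/\chi)^\ell$ is finite and independent of $j$.

Complete phrases are distinct, so a word of length $m$ meets at most $t=O(m/\log m)$ of them. A word that starts after depth $j$ of phrase $i$ consists of a segment of path $i$ followed by prefixes of later paths. Weight this word by $2^{\#a}$, where $\#a$ is its number of $a$'s, and by 0 if it does not exist. Summing over all possible lengths of its pieces bounds the conditional mean weight by $\chi^mM_j(1+M_0)^t$.

A $D$-match for $a^m$ has $\#a\ge(1-D)m$. With $N=\lceil2^{mr}\rceil$, Markov's inequality and a union bound over $i$ and $j$ bound the conditional probability of a match by
$$2^{-(1-D)m}\chi^m(1+M_0)^t\,N\sum_{j<N}M_j .$$
Almost surely $(1+M_0)^t=2^{o(m)}$, and $N^{-1}\sum_{j<N}M_j$ is bounded in probability. By the choice of $\chi$, the bound tends to zero in probability. Bounded convergence, applied to the conditional probability, completes the proof. ∎
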